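\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ghw}{\mathsf{ghw}}
\newcommand{\fhw}{\mathsf{fhw}}
\newcommand{\fw}{f\textsf{-width}}
\newcommand{\rank}{\mathit{rank}}

\title{Exact Fractional and Generalised Hypertree Width\\ by Local Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lanzinger, Razgon and Unterberger showed that, for every \emph{manageable} width function $f$, deciding whether a hypergraph has $f$-width at most $k$ is fixed-parameter tractable (FPT) in $k$, the rank and the maximum degree. The principal examples are generalised and fractional hypertree width. We give a short and elementary proof of their theorem in its full generality. We assign to each hypergraph with a small boundary one of boundedly many types, and show that replacing a part of the input by another of the same type does not change the answer. The algorithm makes such replacements until the input has bounded size. The proof needs no elimination forests, dealternation or logic, and the only external result it uses is the textbook approximation algorithm for treewidth.
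\end{abstract}

\section{Introduction}
\label{sec:intro}

Many hypergraph parameters arise by charging a cost $f$ for each bag of a tree decomposition and asking for a decomposition whose most expensive bag is as cheap as possible. The optimum is the \emph{$f$-width} of the hypergraph. Charging the size of the bag minus one gives treewidth. Charging the number of edges needed to cover the bag gives generalised hypertree width ($\ghw$), and allowing fractional covers gives fractional hypertree width ($\fhw$). Bounds on either of the last two make conjunctive query evaluation and constraint satisfaction tractable~\cite{GM14}.

For every fixed $k$, graphs of treewidth at most $k$ can be recognised in linear time~\cite{Bod96}. In contrast, Gottlob et al.~\cite{GLPR21} showed that it is NP-complete to decide $\ghw(H)\le 2$, and likewise $\fhw(H)\le 2$. Much subsequent work has therefore concerned approximation under structural restrictions, such as bounded edge intersections~\cite{LR24,KLSSX24} or bounded rank~\cite{Ken26}. The first exact FPT algorithms are due to Lanzinger, Razgon and Unterberger~\cite{LRU26}. They considered the following problem, where $\Delta(H)$ denotes the maximum degree.

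\begin{center}
\begin{tabular}{ll}
\multicolumn{2}{l}{\textsc{$f$-width-check}}\\[2pt]
\emph{Input} & A hypergraph $H$ and a threshold $k>0$.\\
\emph{Parameters} & $k$, $\rank(H)$ and $\Delta(H)$.\\
\emph{Output} & Whether $\fw(H)\le k$.
\end{tabular}
\end{center}

They solved it for all \emph{manageable} $f$. Roughly, this means that cheap sets are small, and that the cost of a union of two non-adjacent sets depends monotonically on the costs of the two sets (see Definition~\ref{def:manageable}).

\begin{theorem}[\cite{LRU26}]
\label{thm:intro}
If $f$ is a manageable width function, then \textsc{$f$-width-check} is fixed-parameter tractable.
\end{theorem}

Two proofs are given in the full version of~\cite{LRU26}, and we know of no other. Both extend the dealternation lemma of Boja\'nczyk and Pilipczuk~\cite{BP22}: an optimal elimination forest is rearranged until it is aligned with every separation of a given tree decomposition, which bounds the chromatic number of an associated conflict graph. One proof then finds the forest by a monadic second-order transduction and Courcelle's theorem, and the other by a dynamic program over partial forests.

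In this paper we give a simpler proof, which considers only one separation at a time. Suppose that $H=P\cup Q$, where $P$ and $Q$ share few vertices. We define a \emph{type} of $P$, with boundedly many possible values, and prove that $P$ can be replaced by any hypergraph of the same type. The algorithm works upwards through an approximate tree decomposition and always replaces the part it has processed by the first part of that type it has seen. All these parts have bounded size, so their types can be computed by brute force. Consequently, we need neither a global normal form for optimal decompositions nor rules for combining partial solutions.

The ingredients have clear precedents. Replacing subgraphs by equivalent small ones goes back to Fellows and Langston~\cite{FL89} and Arnborg et al.~\cite{ACPS93}, and is now known as protrusion replacement~\cite{BFLPST16}. Our types adapt the finite congruence for treewidth of Lagergren and Arnborg~\cite{LA91} and the trunks and typical sequences of Bodlaender and Kloks~\cite{BK96}; see Althaus and Ziegler~\cite{AZ19} for an exposition. From~\cite{LRU26} we take the idea of splitting a bag into the components that meet the separator, which bounded degree confines to a small ball, and the remaining components, which matter only through their cost. Our contribution is a notion of type for which these ideas prove Theorem~\ref{thm:intro} directly. We prove everything that we use from them.

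Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:overview} defines types, states the Replacement Lemma and derives Theorem~\ref{thm:intro} from it. The lemma is proved in Section~\ref{sec:replacement}, and Section~\ref{sec:conclusion} discusses the role of the degree.

\section{Preliminaries}
\label{sec:prelims}

\noindent\textbf{Hypergraphs\quad}
As in~\cite{LRU26}, hypergraphs have no isolated vertices. We may therefore treat a \emph{hypergraph} $H$ as a finite set of non-empty finite sets, its \emph{edges}, whose union is $V(H)$. Its \emph{rank} is the largest size of an edge, and the \emph{degree} of a vertex is the number of edges containing it. Paths and distances refer to the \emph{primal graph}, in which two vertices are adjacent if some edge contains both. For an arbitrary set $U$ we put
\[
H[U]=\{e\cap U : e\in H\}\setminus\{\emptyset\}.
\]
This hypergraph has vertex set $U\cap V(H)$, and we always have $(P\cup Q)[U]=P[U]\cup Q[U]$.

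\smallskip
\noindent\textbf{Decompositions \& Width\quad}
A \emph{tree decomposition} $(T,B)$ of $H$ consists of a tree $T$ and a \emph{bag} $B(t)\subseteq V(H)$ for each node $t$, such that each edge lies in some bag and, for each vertex, the nodes whose bags contain it form a subtree. We use three immediate facts.
\begin{itemize}[noitemsep]
\item Intersecting all bags with $V(P)$ gives a tree decomposition of any $P\subseteq H$.
\item An edge $st$ of $T$ may be subdivided by nodes that all have the same bag $C$, provided that $B(s)\cap B(t)\subseteq C\subseteq B(s)$.
\item A node may be contracted into a neighbour whose bag contains its own.
\end{itemize}
A \emph{width function} $f$ assigns a real number $f_H(U)\ge0$ to each hypergraph $H$ and each $U\subseteq V(H)$. The $f$-width of $(T,B)$ is $\max_t f_H(B(t))$, and $\fw(H)$ is the least $f$-width of a tree decomposition of $H$.

A hypergraph and its primal graph have the same tree decompositions, so the following standard result applies to hypergraphs as well.

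\begin{proposition}[{\cite{RS95}; see \cite[Theorem 7.18]{CFK15}}]
\label{prop:approx}
Given an $n$-vertex graph and an integer $\ell\ge1$, one can in time $2^{O(\ell)}n^2$ either find a tree decomposition with bags of size at most $4\ell+5$ or correctly report that the treewidth exceeds $\ell$.
\end{proposition}

\section{Technical Overview}
\label{sec:overview}

This section contains the definitions, the central combinatorial statement and the algorithm. Only the proof of that statement, Lemma~\ref{lem:replacement}, is deferred.

\subsection{The Main Theorem}

\begin{definition}[\cite{LRU26}]
\label{def:manageable}
A width function $f$ is \emph{manageable} if it has the following five properties.
\begin{description}[noitemsep]
\item[Monotonicity.] If $U\subseteq U'\subseteq V(H)$, then $f_H(U)\le f_H(U')$.
\item[Weak monotone separability.] There is a function $g_f$, non-decreasing in both arguments, such that $f_H(U_1\cup U_2)=g_f(f_H(U_1),f_H(U_2))$ whenever $U_1,U_2\subseteq V(H)$ are non-empty and no edge of $H$ meets both.
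\item[Bounded size.] There is a computable function $\beta$ with positive integer values such that $f_H(U)\le k$ implies $|U|\le\beta(k,\rank(H))$.
\item[Invariant locality.] The value $f_H(U)$ depends only on the isomorphism class of $H[U]$.
\item[Automatisability.] The value $f_H(V(H))$ can be computed in time bounded by a computable function of $|V(H)|$.
\end{description}
\end{definition}

We abbreviate $f_H(V(H))$ to $f(H)$. By invariant locality, $f_H(U)=f(H[U])$.

\begin{theorem}[Precise form of Theorem~\ref{thm:intro}]
\label{thm:main}
For every manageable $f$ there are a computable function $g$ and an algorithm that, given $H$ and $k$, decides whether $\fw(H)\le k$ in time $g(k,\rank(H),\Delta(H))\,\|H\|^{O(1)}$.
\end{theorem}

The edge cover number and the fractional edge cover number are manageable, with $g_f(x,y)=x+y$ and $\beta(k,r)=\lfloor kr\rfloor+1$. This gives the principal application.

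\begin{corollary}[\cite{LRU26}]
Deciding $\ghw(H)\le k$ and deciding $\fhw(H)\le k$ are both FPT in $k$, $\rank(H)$ and $\Delta(H)$.
\end{corollary}

From now on we fix a manageable $f$, a threshold $k$, and bounds $r,d\ge1$ on rank and degree. A quantity is \emph{bounded} if it is at most a computable function of $k$, $r$ and $d$. Put
\[
b=\max_{1\le i\le r}\beta(k,i)\qquad\text{and}\qquad w=4b+5.
\]
In a hypergraph of rank at most $r$, every set of cost at most $k$ thus has at most $b$ vertices.

\subsection{Shapes, Patterns and Types}
\label{sec:types}

Fix a set $X$ of at most $w$ vertices, the \emph{boundary}. A \emph{piece} is a hypergraph $P$ of rank at most $r$ and maximum degree at most $d$ with $X\subseteq V(P)$. A \emph{copy} of a hypergraph is obtained by injectively renaming its vertices outside $X$ to vertices outside $X$. We write $J\oplus K$ for a union of copies of $J$ and $K$ that share no vertex outside $X$.

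We first describe what a piece can contribute to a single bag.

\begin{definition}[Shapes]
A \emph{shape} is a hypergraph with at most $b$ vertices, where copies count as the same shape. For shapes $J$ and $J'$ we write $J\preceq J'$ if $V(J)\cap X=V(J')\cap X$ and
\[
f(J'\oplus K)\le k\quad\Longrightarrow\quad f(J\oplus K)\le k\qquad\text{for every shape }K.
\]
\end{definition}

Informally, $J\preceq J'$ says that $J$ fits wherever $J'$ does. Every shape can be drawn on $X$ and $b$ further vertices, so there are at most $m=2^{2^{w+b}}$ shapes. The relation $\preceq$ is reflexive and transitive, and it is computable by automatisability.

We will see that a piece has to share bags with the rest of the hypergraph only along a subtree with few leaves. A pattern prescribes how much room the piece may take along that subtree.

\begin{definition}[Patterns]
A \emph{pattern} is a triple $\Pi=(S,\lambda,\Lambda)$, where $S$ is a tree, $\lambda$ assigns a shape to each node of $S$, and $\Lambda$ is a set of shapes. A piece $P$ \emph{realises} $\Pi$ if it has a tree decomposition $(T,B)$ in which $T$ contains a subdivision of $S$ and
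\begin{enumerate}[label=(R\arabic*),noitemsep]
\item $P[B(u)]\in\Lambda$ for every node $u$ of $T$;
\item $P[B(s)]\preceq\lambda(s)$ for every node $s$ of $S$;
\item $P[B(u)]\preceq\lambda(s)$ or $P[B(u)]\preceq\lambda(t)$ for every node $u$ that subdivides an edge $st$ of $S$.
\end{enumerate}
The pattern is \emph{small} if $S$ has at most $4mw(2z+1)$ nodes, where $z=w(rd)^b$.
\end{definition}

\begin{definition}[Types]
The \emph{collar} of a piece $P$ is the hypergraph $\{e\in P: e\cap X\neq\emptyset\}$. The \emph{type} of $P$ consists of $X$, the collar of $P$ up to taking copies, and the set of small patterns realised by $P$, up to renaming their nodes.
\end{definition}

Pieces of the same type have the same collar. They therefore induce the same hypergraph on $X$, have the same edges inside $X$, and give each vertex of $X$ the same degree.

\begin{lemma}
\label{lem:types}
The number of types with boundary $X$ is bounded, and the type of a given piece is computable.
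\end{lemma}

\begin{proof}
A collar has at most $wd$ edges, each of size at most $r$, and the number of small patterns is bounded. This proves the first assertion.

For the second, suppose that $P$ realises $(S,\lambda,\Lambda)$. Take a witness $(T,B)$ with as few nodes as possible and root it at a node of $S$. If the bag of a node $u\notin V(S)$ were contained in the bag of its parent, then contracting $u$ into its parent would give a smaller witness. So every such $u$ is the topmost node containing some vertex, and $|V(T)|\le |V(S)|+|V(P)|$. Each small pattern can therefore be tested by exhaustive search.
\end{proof}

The following lemma is the combinatorial core of the proof.

\begin{lemma}[Replacement]
\label{lem:replacement}
Let $P$ and $P'$ be pieces of the same type, with boundary $X$. Let $Q$ be a hypergraph of rank at most $r$ that shares no vertex outside $X$ with $P$ or $P'$. Then
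\[
\fw(P\cup Q)\le k\quad\Longleftrightarrow\quad\fw(P'\cup Q)\le k.
\]
\end{lemma}

\subsection{From Replacement to an Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $H$ is non-empty. Let $r=\rank(H)$ and $d=\Delta(H)$, and apply Proposition~\ref{prop:approx} with $\ell=b$. If it reports that the treewidth exceeds $b$, then $\fw(H)>k$ and we reject. Otherwise we have a tree decomposition $(T_0,B_0)$ of $H$ with bags of size at most $w$. Root it, duplicate nodes so that each has at most two children, and assign each edge of $H$ to one node whose bag contains it.

We process the nodes of $T_0$, children before parents, while modifying a hypergraph $G$ whose edges are assigned to nodes of $T_0$. Initially $G=H$. Let $G_a$ be the set of edges currently assigned to $a$ or its descendants. We maintain two invariants, both of which hold at the start.
\begin{enumerate}[label=(I\arabic*),noitemsep]
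\item $G$ has rank at most $r$ and maximum degree at most $d$, and $\fw(G)\le k$ if and only if $\fw(H)\le k$.
\item $V(G_a)\cap V(G\setminus G_a)\subseteq B_0(a)$ for every unprocessed node $a$.
\end{enumerate}
We also keep a table, initially empty, with at most one piece of each type. Whenever we consult it, we temporarily rename the boundary vertices to $1,\dots,|X|$. By Lemma~\ref{lem:types}, the number of entries never exceeds some bounded number $M$.

To process a node $a$, let $P=G_a$, $Q=G\setminus P$ and $X=V(P)\cap B_0(a)$. Compute the type of the piece $P$, and store $P$ if the table has no piece of this type. Let $P'$ be a copy of the stored piece of this type whose vertices outside $X$ are new. Replace $G$ by $P'\cup Q$ and assign the edges of $P'$ to $a$. No edge of $P'$ is already in $Q$, since such an edge would lie inside $X$ and hence belong to $P$.

The degrees of the vertices in $X$ do not change, and (I2) allows us to apply Lemma~\ref{lem:replacement}. So (I1) is preserved. For a node $a'$ that is still unprocessed, the replacement takes place entirely inside $G_{a'}$ or entirely outside it. Since $V(P')\cap V(Q)=V(P)\cap V(Q)$, invariant (I2) is preserved as well.

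It remains to bound the sizes of the pieces. Each $P$ consists of copies of at most two stored pieces, one for each child of $a$, and at most $2^w$ original edges. By induction, the $i$th piece to be stored has at most $2^w(2^i-1)$ edges. Hence every $P$ has at most $2^{w+M+1}$ edges, and its type is computed in bounded time. Once the root has been processed, $G$ is a copy of a stored piece. We then decide $\fw(G)\le k$ in bounded time by trying all tree decompositions with at most $|V(G)|+1$ nodes, which suffices by the contraction argument in Lemma~\ref{lem:types}. By (I1), this is the answer for $H$.
\end{proof}

\section{The Replacement Lemma}
\label{sec:replacement}

Throughout this section the boundary $X$ is fixed. Two patterns are \emph{equivalent} if they are realised by the same pieces. We first derive Lemma~\ref{lem:replacement} from the following statement, which is then proved in Sections~\ref{sec:compare} and~\ref{sec:shorten}.

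\begin{lemma}[Shortening]
\label{lem:shorten}
Let $(T,B)$ be a tree decomposition of a piece $P$ with bags of size at most $b$, and let $S$ be a subtree of $T$ with at most $w$ leaves. Put $\lambda(s)=P[B(s)]$ for $s\in V(S)$. Then, for every set $\Lambda$ of shapes, $(S,\lambda,\Lambda)$ is equivalent to a small pattern.
\end{lemma}

\subsection{From Shortening to Replacement}

\begin{proof}[Proof of Lemma~\ref{lem:replacement}]
By symmetry it suffices to prove the forward implication. Let $(T,B)$ be a tree decomposition of $P\cup Q$ of $f$-width at most $k$. Its bags have size at most $b$. For each $x\in X$ choose a node $t_x$ with $x\in B(t_x)$. Let $S$ be the smallest subtree of $T$ containing these nodes, or any single node if $X=\emptyset$. It has at most $w$ leaves. Define $\Pi=(S,\lambda,\Lambda)$ by
\[
\lambda(s)=P[B(s)]\quad\text{for }s\in V(S),\qquad \Lambda=\{P[B(t)]:t\in V(T)\}.
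\]
Restricting the bags to $V(P)$ shows that $P$ realises $\Pi$, and by Lemma~\ref{lem:shorten}, $\Pi$ is equivalent to a small pattern. As $P$ and $P'$ realise the same small patterns, $P'$ also realises $\Pi$. Let $(T',B')$ be a witness, and let $S'\subseteq T'$ be its subdivision of $S$.

Next we construct a tree decomposition $(T'',B'')$ of $Q$. Restrict the bags of $(T,B)$ to $V(Q)$, and subdivide each edge $st$ of $S$ as it is subdivided in $S'$, giving the new nodes the bag $B(s)\cap B(t)\cap V(Q)$. Now both $T'$ and $T''$ contain $S'$. Glue them along $S'$, giving each node $u$ of $S'$ the bag $B'(u)\cup B''(u)$ and leaving all other bags as they are.

The result is a tree decomposition of $P'\cup Q$. Indeed, every edge lies in a bag. A vertex $x$ that occurs in both decompositions belongs to $X$, so it lies in $B''(t_x)$ and, by (R2), in $B'(t_x)$. Its two subtrees therefore intersect. It remains to bound the cost of each bag.

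\begin{claim}
\label{clm:bag}
Let $t\in V(T)$, and let $U\subseteq V(P')$ be such that $P'[U]$ is a shape with $P'[U]\preceq P[B(t)]$. Then $W=U\cup(B(t)\cap V(Q))$ satisfies $f_{P'\cup Q}(W)\le k$.
\end{claim}

\begin{proof}[Proof of Claim]
The definition of $\preceq$ gives $U\cap X=B(t)\cap X$. Since $P'$ and $Q$ share only vertices of $X$, it follows that $W\cap V(P')=U$ and $W\cap V(Q)=B(t)\cap V(Q)$. With the shape $K=Q[B(t)]$ we thus have
\[
(P'\cup Q)[W]=P'[U]\oplus K\qquad\text{and}\qquad(P\cup Q)[B(t)]=P[B(t)]\oplus K.
\]
The second hypergraph has cost at most $k$, and hence so does the first.
\end{proof}

Every node $u$ of $T'$ has a node $t\in V(T)$ with $P'[B'(u)]\preceq P[B(t)]$. If $u\in V(S)$, take $t=u$ by (R2). If $u$ subdivides an edge of $S$, take the end of that edge supplied by (R3). If $u$ is outside $S'$, use (R1). In each case the new bag of $u$ is contained in $B'(u)\cup(B(t)\cap V(Q))$, so its cost is at most $k$ by Claim~\ref{clm:bag} and monotonicity.

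Every other node $u$ is a node of $T$ outside $S$, with bag $W=B(u)\cap V(Q)$. This set meets $V(P)$ and $V(P')$ only in $X$, and $P[X]=P'[X]$. Hence $(P'\cup Q)[W]=(P\cup Q)[W]$, which has cost at most $k$ by monotonicity.
\end{proof}

\subsection{Comparing Bags that Agree Near the Boundary}
\label{sec:compare}

Two shapes need not be comparable. The next lemma shows that bags of a piece do have comparable shapes if they differ only far from $X$. It is our only use of weak monotone separability, and the set $C$ in its proof corresponds to the $X$-ball of~\cite{LRU26}.

For a piece $P$, let $Z(P)$ be the set of vertices at distance less than $b$ from $X$ in $P$. Every vertex has fewer than $rd$ neighbours, so $|Z(P)|\le w(rd)^b=z$.

\begin{lemma}
\label{lem:compare}
Let $P$ be a piece and let $U,U'\subseteq V(P)$ have size at most $b$. If $U\cap Z(P)=U'\cap Z(P)$, then $P[U]\preceq P[U']$ or $P[U']\preceq P[U]$.
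\end{lemma}

\begin{proof}
As $X\subseteq Z(P)$, we have $U\cap X=U'\cap X$. Let $C$ be the set of vertices reachable from $U\cap X$ by a path inside $U$. A path that starts in $X$ and stays inside $U$, or inside $U'$, has at most $b$ vertices and so lies in $Z(P)$. Using $U'$ instead of $U$ therefore defines the same set $C$.

Put $F=P[U\setminus C]$ and $F'=P[U'\setminus C]$. By symmetry we may assume that either $F$ is empty, or both are non-empty and $f(F)\le f(F')$. Let $K$ be any shape, taken to share no vertex outside $X$ with $P$, and put $L=P[C]\cup K$. No edge of $P$ meets both $C$ and $U\setminus C$, and likewise for $U'$. Hence
\[
P[U]\oplus K=L\cup F\qquad\text{and}\qquad P[U']\oplus K=L\cup F',
\]
and both unions on the right are vertex-disjoint. Now $f(L\cup F)\le f(L\cup F')$. If $F$ is empty, this is monotonicity. Otherwise it is our assumption when $L$ is empty, and weak monotone separability turns it into $g_f(f(L),f(F))\le g_f(f(L),f(F'))$ when $L$ is non-empty. Thus $P[U]\preceq P[U']$.
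\end{proof}

\subsection{Shortening Patterns}
\label{sec:shorten}

We shorten patterns with the reduction rule for typical sequences~\cite{BK96,LA91}. A path $s_0,\dots,s_j$ in a pattern $(S,\lambda,\Lambda)$ is \emph{reducible} if $j\ge2$, its inner nodes have degree two in $S$, and
\[
\lambda(s_0)\preceq\lambda(s_i)\preceq\lambda(s_j)\qquad\text{for all }0\le i\le j.
\]
To \emph{reduce} the path is to delete its inner nodes and add the edge $s_0s_j$.

\begin{lemma}
\label{lem:reduce}
Reducing a reducible path gives an equivalent pattern.
\end{lemma}

\begin{proof}
In a witness for the original pattern, the shape of every bag on the path from $s_0$ to $s_j$ is $\preceq\lambda(s_i)$ for some $i$, and hence $\preceq\lambda(s_j)$. The same decomposition is thus a witness for the reduced pattern.

Conversely, take a witness $(T,B)$ for the reduced pattern. Subdivide the first edge of the path from $s_0$ to $s_j$ in $T$ by new nodes $s_1,\dots,s_{j-1}$, all with bag $B(s_0)$. No new shape appears, so (R1) still holds. The new nodes satisfy (R2) because $\lambda(s_0)\preceq\lambda(s_i)$. The old inner nodes of the path now subdivide $s_{j-1}s_j$, and they satisfy (R3) because $\lambda(s_0)\preceq\lambda(s_j)$.
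\end{proof}

Reducible paths are supplied by the length bound for typical sequences~\cite{BK96}, for which we include a proof.

\begin{lemma}
\label{lem:sequence}
Let $a_1,\dots,a_n\in\{1,\dots,m\}$ with $n>2m$. Then there are indices $p$ and $q\ge p+2$ such that all of $a_p,\dots,a_q$ lie weakly between $a_p$ and $a_q$.
\end{lemma}

\begin{proof}
Suppose not. Then no three consecutive terms are weakly monotone, so the sequence alternates between strict rises and strict falls. Consider the step lengths $\delta_i=|a_{i+1}-a_i|\in\{1,\dots,m-1\}$. We cannot have $\delta_{i-1}\ge\delta_i$ and $\delta_i\le\delta_{i+1}$, since $a_i$ and $a_{i+1}$ would then lie weakly between $a_{i-1}$ and $a_{i+2}$. So once the step lengths fail to increase, they strictly decrease from then on. They thus form a strictly increasing sequence followed by a strictly decreasing one, and $n-1\le2(m-1)$, a contradiction.
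\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shorten}]
Since $S$ has at most $w$ leaves, it is the union of at most $2w$ edge-disjoint paths whose inner nodes have degree two in $S$. On each of these paths, the nodes whose bags contain a given vertex are consecutive. The set $B(s)\cap Z(P)$ therefore changes at most $2z$ times along the path. This divides the path into at most $2z+1$ disjoint subpaths on which the set is constant, which we call \emph{runs}. An inner node of a run has degree two and belongs to no other run.

By Lemma~\ref{lem:compare}, the shapes on one run are pairwise comparable. We can therefore give them numbers from $\{1,\dots,m\}$ so that $\preceq$ corresponds to $\le$. As long as the run has more than $2m$ nodes, Lemma~\ref{lem:sequence} yields a subpath that is reducible in one of its two directions, and we reduce it. This deletes only inner nodes of the run, and by Lemma~\ref{lem:reduce} it gives an equivalent pattern. After all runs have been treated in this way, at most $2w\cdot(2z+1)\cdot2m$ nodes remain, so the pattern is small.
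\end{proof}

This completes the proof of Lemma~\ref{lem:replacement}, and with it the proof of Theorem~\ref{thm:main}.

\section{Conclusion \& Future Work}
\label{sec:conclusion}

We have proved the theorem of Lanzinger, Razgon and Unterberger for all manageable width functions by one cut-and-paste argument on tree decompositions. We made no attempt to optimise the function $g$. For $\ghw$ and $\fhw$, the bound that our proof gives grows faster in $k$ than the explicit bound for the dynamic program of~\cite{LRU26}. We have also not revisited their further results on adaptive width.

They ask whether the degree can be dropped from the parameters for $\ghw$. In our proof, apart from bounding the number of collars, the degree serves only to bound $|Z(P)|$ and hence the number of runs. Without it, the bags along a path may alternate many times between incomparable shapes. Whether replacement can work without a degree bound depends on the following question.

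\begin{question}
Fix $k$, $r$ and a finite set $X$. Call hypergraphs $P$ and $P'$ of rank at most $r$ \emph{interchangeable} if, for every $Q$ of rank at most $r$, we have $\ghw(P\oplus Q)\le k$ exactly when $\ghw(P'\oplus Q)\le k$. Does this equivalence relation always have finitely many classes?
\end{question}

\begin{thebibliography}{99}

\bibitem{AZ19}
E.~Althaus and S.~Ziegler.
Optimal tree decompositions revisited: A simpler linear-time FPT algorithm.
arXiv:1912.09144, 2019.

\bibitem{ACPS93}
S.~Arnborg, B.~Courcelle, A.~Proskurowski and D.~Seese.
An algebraic theory of graph reduction.
\emph{J. ACM} 40(5), 1993.

\bibitem{Bod96}
H.~L. Bodlaender.
A linear-time algorithm for finding tree-decompositions of small treewidth.
\emph{SIAM J. Comput.} 25(6), 1996.

\bibitem{BFLPST16}
H.~L. Bodlaender, F.~V. Fomin, D.~Lokshtanov, E.~Penninkx, S.~Saurabh and D.~M. Thilikos.
(Meta) kernelization.
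\emph{J. ACM} 63(5), 2016.

\bibitem{BK96}
H.~L. Bodlaender and T.~Kloks.
Efficient and constructive algorithms for the pathwidth and treewidth of graphs.
\emph{J. Algorithms} 21(2), 1996.

\bibitem{BP22}
M.~Boja\'nczyk and M.~Pilipczuk.
Optimizing tree decompositions in MSO.
\emph{Log. Methods Comput. Sci.} 18(1), 2022.

\bibitem{CFK15}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh.
\emph{Parameterized Algorithms}.
Springer, 2015.

\bibitem{FL89}
M.~R. Fellows and M.~A. Langston.
An analogue of the Myhill--Nerode theorem and its use in computing finite-basis characterizations.
In \emph{FOCS}, 1989.

\bibitem{GLPR21}
G.~Gottlob, M.~Lanzinger, R.~Pichler and I.~Razgon.
Complexity analysis of generalized and fractional hypertree decompositions.
\emph{J. ACM} 68(5), 2021.

\bibitem{GM14}
M.~Grohe and D.~Marx.
Constraint solving via fractional edge covers.
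\emph{ACM Trans. Algorithms} 11(1), 2014.

\bibitem{Ken26}
B.~Kenig.
Exact minimum fractional-cover separator in FPT time.
arXiv:2612.20689, 2026.

\bibitem{KLSSX24}
V.~Korchemna, D.~Lokshtanov, S.~Saurabh, V.~Surianarayanan and J.~Xue.
Efficient approximation of fractional hypertree width.
In \emph{FOCS}, 2024.

\bibitem{LA91}
J.~Lagergren and S.~Arnborg.
Finding minimal forbidden minors using a finite congruence.
In \emph{ICALP}, LNCS 510, 1991.

\bibitem{LR24}
M.~Lanzinger and I.~Razgon.
FPT approximation of generalised hypertree width for bounded intersection hypergraphs.
\emph{ACM Trans. Comput. Theory} 18(2), 2026. Preliminary version in \emph{STACS}, 2024.

\bibitem{LRU26}
M.~Lanzinger, I.~Razgon and D.~Unterberger.
FPT parameterisations of fractional and generalised hypertree width.
\emph{Proc. ACM Manag. Data} 4(2), 2026. Full version: arXiv:2507.11080.

\bibitem{RS95}
N.~Robertson and P.~D. Seymour.
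Graph minors. XIII. The disjoint paths problem.
\emph{J. Combin. Theory Ser. B} 63(1), 1995.

\end{thebibliography}

\end{document}
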